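% Claude. Autonomous unpublished manuscript
\input amstex
\documentstyle{amsppt}
\magnification=\magstep1
\pagewidth{6.2truein}
\pageheight{8.5truein}

\def\BC{\Bbb C}
\def\BR{\Bbb R}
\def\BB{\Bbb B}
\def\BS{\Bbb S}
\def\eps{\varepsilon}
\def\Ind{\operatorname{Ind}}
\def\gf{\overline\nabla f}

\topmatter
\title A SHORT PROOF OF THE FORMULA FOR THE EULER OBSTRUCTION OF A FUNCTION
\endtitle

\abstract
Brasselet, Massey, Parameswaran and Seade proved that the Euler obstruction of a holomorphic function with an isolated singularity on an analytic germ is the difference between the local Euler obstruction of the germ and a weighted Euler characteristic of the Milnor fibre. We give a short proof which starts from the definitions. MacPherson's definition of the Euler obstruction is extended from points to compact sets, and a moving real hyperplane shows that the resulting integer is the weighted Euler characteristic of the set. The formula is then read off from one explicit family of gradient fields. The proof uses no radial extension, proportionality theorem, isotopy lemma, stratified Morse theory or characteristic cycles.
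\endabstract
\endtopmatter

\document
\NoRunningHeads

\head 0. INTRODUCTION \endhead

The subject of this note is the main theorem of \cite{BMPS}. Consider a complex analytic germ $(X,0)\subset(\BC^N,0)$ of pure dimension, a Whitney stratification $\{V_i\}$ of it, and a holomorphic function $f:(X,0)\to(\BC,0)$ with an isolated singularity in the stratified sense. Theorem 3.1 of that paper asserts that, for $0<|t_0|\ll\eps\ll1$,
$$Eu_X(0)=\Big(\sum_i\chi(V_i\cap\BB_\eps\cap f^{-1}(t_0))\cdot Eu_X(V_i)\Big)+Eu_{f,X}(0).$$
Here $Eu_X$ is MacPherson's local Euler obstruction \cite{MP} and $Eu_{f,X}(0)$ is the Euler obstruction of $f$. For a general linear form the last term is zero, and one obtains the formula of Brasselet, L\^e and Seade \cite{BLS}, which Sch\"urmann \cite{Scu1} traces back to Dubson \cite{Du}.
\medskip

The proof in \cite{BMPS} builds a stratified vector field adapted to the Milnor fibre, by means of M.-H. Schwartz's radial extension, L\^e's fibration theorem and an extension theorem from \cite{BLS}. The zeros of this field are then counted with the proportionality theorem of \cite{BS}, whose proof was later shortened in \cite{BSS}. A second route combines the local index formula of \cite{BDK} with the index theorem for vanishing cycles of Dubson, Ginsburg, L\^e and Sabbah; see \cite{Scu1, Scu2}. That deduction is brief, but the work lies in the two index theorems and in the theory of characteristic cycles behind them. The related formulae of \cite{EG} and \cite{STV} are obtained by deforming a 1-form or a function to a stratified normal form.
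\medskip

The proof given here needs none of these results. Besides standard algebraic topology, it uses only basic properties of subanalytic sets: curve selection, triangulation and triviality over a small interval. Every field and every homotopy in it is given by a formula, and nothing is put in general position.

The idea is the following. The number $Eu_X(a)$ is the index, on the Nash bundle, of the gradient of $|x-a|^2$ (section 1). We replace $|x-a|^2$ by a non-negative function with compact zero set $K\subset X$, and get an integer $I(K)$ which depends only on $K$ (section 2). Lemma 3.2 says that $I(K)$ is the Euler characteristic of $K$ weighted by $Eu_X$. Indeed, the difference of the two numbers vanishes on points, is additive when $K$ is cut by a real hyperplane, and does not change when a closed half-space is slightly enlarged. These three properties force it to be zero (section 4). The theorem follows in section 3 by letting $t$ move from $0$ to $t_0$ in
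$$|f(x)-t|^2+\max(|x|^2-\eps^2,0)^2 .$$
The critical set of this function starts as the special fibre, and splits into the Milnor fibre and the origin. These three sets give the three terms of the formula.
\medskip

Several ingredients are borrowed. Describing $Eu_{f,X}(0)$ without tangent vector fields is the 1-form point of view of \cite{EG}. Lemma 2.1 is a stratified version of \cite{Mi, Corollary 3.4}, and its use to compare two equations of one set follows Durfee \cite{Dur}. The statement of Lemma 3.2 is essentially known: it is a form of Dubson's singular Hopf lemma (see \cite{Scu1}), and it corresponds to the intersection formula of \cite{Scu2} for a non-negative function. Moving a fibre and then applying an index formula is also a known scheme; see for instance \cite{Li, \S3.1}. Sweeping by a hyperplane is Hadwiger's way of constructing the Euler characteristic \cite{Ha}, and its use here resembles the non-characteristic deformation lemma of \cite{KS, \S2.7}. What we have not found elsewhere is the direct proof of Lemma 3.2 in section 4, and the elementary proof of the theorem which results from it.

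\head 1. EULER OBSTRUCTIONS AS INDICES \endhead

We fix an open ball $U\subset\BC^N$ centred at $0$, so small that $X$, its complex analytic Whitney stratification and a holomorphic extension of $f$, still written $f$, are defined in a neighbourhood of $\overline U$. From now on $X$ is the representative in $U$, and $d$ is its dimension. There are finitely many strata $V_i$, which we take connected, and $\{0\}$ is one of them. We write $\BB_\eps$ for the closed ball of radius $\eps$ about $0$, and $\BS_\eps$ for its boundary.

Let $T_x$ be the tangent space at $x\in X$ to the stratum through $x$. The hypothesis on $f$ is that, after shrinking $U$,
$$df|_{T_x}\ne0\qquad\text{for all } x\in X\setminus\{0\}.$$
Put $\langle u,v\rangle=\sum u_j\overline v_j$ and $\gf=(\overline{\partial f/\partial x_1},\dots,\overline{\partial f/\partial x_N})$, so that $df(u)=\langle u,\gf\rangle$. Gradients of real functions are taken in $\BC^N$ with respect to $\operatorname{Re}\langle\ ,\ \rangle$. A vector is orthogonal to a complex subspace for one of these two products if and only if it is so for the other.

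The Nash transform $\widetilde X$ is the closure of the set of pairs $(x,T_xX_{reg})$, $x\in X_{reg}$, in the product of $U$ with the Grassmannian of complex $d$-planes. Its projection $\nu:\widetilde X\to X$ is proper, and the Nash bundle $\widetilde T$ has fibre $P$ at $(x,P)$. Since the $d$-dimensional strata are dense in $X$, Whitney's condition (a) gives
$$T_x\subset P\qquad\text{for all }(x,P)\in\widetilde X.\tag1$$

By a {\it field} on an open set $W\subset X$ we mean any continuous map $v:W\to\BC^N$. No tangency is required. We call $x$ a {\it critical point} of $v$ if $v(x)\perp T_x$. Let $\widetilde v(x,P)$ be the orthogonal projection of $v(x)$ to $P$. This is a section of $\widetilde T$ over $\nu^{-1}(W)$, and by (1) it can vanish only over critical points of $v$.

Suppose that all the critical points of $v$ lie in a compact set $C\subset W$. Then $\widetilde v$ pulls the Thom class of $\widetilde T$ back to the obstruction class in $H^{2d}(\nu^{-1}(W),\nu^{-1}(W\setminus C))$. The value of this class on the fundamental class of $\widetilde X$ along the compact set $\nu^{-1}(C)$ is an integer, the {\it index} $\Ind(v,C)$. Excision and homotopy invariance of cohomology give two rules.
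\smallskip
\item{(I1)} $\Ind(v,C)$ depends only on $v$ near $C$. If the critical points of $v$ lie in pairwise disjoint compact subsets $C_1,\dots,C_k$ of $C$, then $\Ind(v,C)=\sum_j\Ind(v,C_j)$. If there are no critical points, the index is $0$.
\smallskip
\item{(I2)} If $v_s$, $0\le s\le1$, is a continuous family of fields on $W$ whose critical points all lie in $C$, then $\Ind(v_0,C)=\Ind(v_1,C)$.
\medskip

\noindent{\bf DEFINITION 1.1.} The local Euler obstructions of $X$ at $a\in X$, and of $f$ at $0$, are
$$Eu_X(a)=\Ind(x-a,\{a\}),\qquad Eu_{f,X}(0)=\Ind(\gf,\{0\}).$$

The second index is defined by the hypothesis on $f$. For the first we have the following classical fact, whose proof we recall.

\proclaim{LEMMA 1.2} The number $Eu_X(a)$ is defined for every $a\in X$, and it has a constant value $Eu_X(V_i)$ on each stratum $V_i$.
\endproclaim

\noindent{\bf Proof.} Each $a_0\in V_i$ has a neighbourhood $W$ in $X$ such that, for all $a\in V_i\cap W$, the field $x-a$ has no critical point in $W\setminus\{a\}$. Otherwise there are $a_n\in V_i$ and $x_n\ne a_n$, both tending to $a_0$, with $x_n-a_n\perp T_{x_n}$. We may assume that the $x_n$ lie in one stratum, and that the lines $\BR(x_n-a_n)$ and the spaces $T_{x_n}$ converge. The limit line is orthogonal to the limit space. It is also contained in it, by Whitney's condition (b), or by the smoothness of $V_i$ if $x_n\in V_i$. This is absurd.

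Now move $a$ along a path in $V_i\cap W$, and apply (I1) and (I2) with $C$ the image of the path. It follows that $Eu_X$ is locally constant on $V_i$. \qed
\medskip

\noindent{\bf REMARK 1.3.} These are the numbers considered in \cite{BMPS}. There one takes the obstruction to extending the lifting of a stratified vector field $w$, that is, one with $w(x)\in T_x$, given on a small sphere. By (1) this lifting is our $\widetilde w$, and $\langle\widetilde w,\widetilde v\rangle=\langle w,v\rangle$ for every field $v$. So if $\operatorname{Re}\langle w,v\rangle>0$ on the sphere, the segment from $\widetilde w$ to $\widetilde v$ avoids zero, and the two obstructions agree.

A radial field at $a$ satisfies this inequality with $v=x-a$, by definition. The field $\overline\nabla_Xf$ of \cite{BMPS} satisfies it with $v=\gf$. Indeed, that field is glued from the projections $\zeta_i$ of $\gf$ to the strata, each extended to a thin tube. On $V_i\ne\{0\}$ one has $\langle\zeta_i,\gf\rangle=|\zeta_i|^2>0$, and the inequality, being open and convex in $w$, survives the extension and the gluing.

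\head 2. EULER OBSTRUCTION OF A COMPACT SET \endhead

We say {\it definable} for globally subanalytic. By the choice of $U$, the strata, their tangent bundles and $f$ are definable. The definable sets form an o-minimal structure \cite{DM}: a set described from definable data by a first order formula is definable, and a definable subset of $\BR$ is a finite union of points and intervals. We shall use the following textbook facts \cite{Dr, Chapters 6--9}.
\smallskip
\item{(D1)} If $\Sigma$ is definable and $p\in\overline\Sigma\setminus\Sigma$, there is a continuous definable curve $\gamma$ on $[0,1)$ with $\gamma(0)=p$ and $\gamma(s)\in\Sigma$ for $s>0$. A real definable function on $(0,1)$ is $C^1$ on some interval $(0,\tau)$, with derivative of constant sign (positive, negative or zero).
\smallskip
\item{(D2)} A definable set is homeomorphic to a union of open simplices of a finite simplicial complex.
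\smallskip
\item{(D3)} If $h:A\to\BR$ is continuous and definable, then for all small $\delta>0$ the set $h^{-1}((0,\delta])$ is homeomorphic to $h^{-1}(\delta)\times(0,\delta]$.
\medskip

Let $\chi_c$ denote the Euler characteristic with compact supports. By (D2), for a locally closed definable set $A\subset X$ we may put
$$E(A)=\sum_i\chi_c(A\cap V_i)\cdot Eu_X(V_i).$$
Since $\chi_c$ is additive, every closed definable subset $A'$ of $A$ satisfies
$$E(A)=E(A')+E(A\setminus A').\tag2$$
Since $\chi_c$ is multiplicative and $\chi_c((0,\delta])=0$, we get from (D3), for $h$ continuous and definable,
$$E(A\cap\{h\le\delta\})=E(A\cap\{h\le0\})\qquad\text{for all small }\delta>0.\tag3$$

We now attach a second integer to a compact set. Call {\it equation} a definable $C^1$ function $g:U\to[0,\infty)$, and write $Z(g)=X\cap g^{-1}(0)$. A compact set of the form $Z(g)$ will be called {\it admissible}. We write $u_+=\max(u,0)$. The function $u_+^2$ is $C^1$, with derivative $2u_+$.

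\proclaim{LEMMA 2.1} Let $g$ and $h$ be equations. Then $Z(g)\cap Z(h)$ has an open neighbourhood $W$ in $X$ such that, for all $x\in W$ and all real $a,b\ge0$,
$$a\nabla g(x)+b\nabla h(x)\perp T_x\quad\Longrightarrow\quad a\,g(x)=b\,h(x)=0.$$
\endproclaim

\noindent{\bf Proof.} Let $\Sigma$ be the definable set of points $x\in X$ at which the implication fails for some $a,b\ge0$. We show that $W=X\setminus\overline\Sigma$ contains $Z(g)\cap Z(h)$. Suppose that $p\in\overline\Sigma$ and $g(p)=h(p)=0$. Then $p\notin\Sigma$, and we take a curve $\gamma$ as in (D1). On some interval $(0,\tau)$ the curve is $C^1$ and lies in one stratum, and the derivatives of $g\circ\gamma$ and $h\circ\gamma$ have constant signs. These two functions are non-negative and vanish at $0$. So each of them either is identically zero on $(0,\tau)$ or has positive derivative there.

Fix $s\in(0,\tau)$, and take $a,b\ge0$ for which the implication fails at $x=\gamma(s)$. One of $a\,g(x)$, $b\,h(x)$ is positive, hence
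$$\operatorname{Re}\langle a\nabla g(x)+b\nabla h(x),\gamma'(s)\rangle=a\,(g\circ\gamma)'(s)+b\,(h\circ\gamma)'(s)>0.$$
But the left side is zero, because $\gamma'(s)\in T_x$. \qed

\proclaim{PROPOSITION-DEFINITION 2.2} Let $K=Z(g)$ be admissible. The integer
$$I(K)=\Ind(\nabla g,K)$$
is defined and does not depend on the equation $g$. We call it the Euler obstruction of $X$ along $K$. One has $I(\emptyset)=0$ and $I(\{a\})=Eu_X(a)$.
\endproclaim

\noindent{\bf Proof.} Let $Z(g)=Z(h)=K$, and let $W$ be given by Lemma 2.1. The critical points in $W$ of the fields $(1-s)\nabla g+s\nabla h$, $0\le s\le1$, all lie in $K$. So the indices of $\nabla g$ and $\nabla h$ are defined, and they are equal by (I2). For $K=\{a\}$, take $g=\frac12|x-a|^2$. \qed

\head 3. THE FORMULA \endhead

\proclaim{THEOREM 3.1} {\rm(\cite{BMPS, Theorem 3.1})} Assume that the singularity of $f:(X,0)\to(\BC,0)$ at $0$ is isolated. For every sufficiently small $\eps>0$ there is $\eta>0$ such that, for $0<|t_0|\le\eta$,
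$$Eu_X(0)=\Big(\sum_i\chi(V_i\cap\BB_\eps\cap f^{-1}(t_0))\cdot Eu_X(V_i)\Big)+Eu_{f,X}(0).$$
\endproclaim

We deduce this from the next lemma, which does not involve $f$ and is proved in section 4.

\proclaim{LEMMA 3.2} Every admissible set $K$ satisfies $I(K)=E(K)$.
\endproclaim

\noindent{\bf Proof of Theorem 3.1} (from Lemma 3.2). Put
$$F_t=X\cap\BB_\eps\cap f^{-1}(t),\qquad\partial F_t=F_t\cap\BS_\eps,\qquad r(x)=|x|^2-\eps^2.$$

{\it Choice of $\eps$ and $\eta$.} For all small $\eps$ we have
$$E(F_0)=Eu_X(0),\tag4$$
by (3) with $A=X\cap f^{-1}(0)$ and $h=|x|$. Also, for all small $\eps$, the sphere $\BS_\eps$ is transverse to the manifolds $V_i\cap f^{-1}(0)$. This follows from the proof of Lemma 2.1, with $g=h=|x|^2$ and with these manifolds in place of the strata. Fix such an $\eps$.

Let $\Omega$ be the set of $x\in X$ at which no non-trivial complex linear combination $\lambda\gf(x)+\mu x$ is orthogonal to $T_x$. Its complement is closed: normalize $|\lambda|+|\mu|=1$ and pass to the limit using Whitney's condition (a). At a point $x\in\partial F_t$ we have $df|_{T_x}\ne0$. So $x\in\Omega$ if and only if the vector $x$ is not orthogonal to $T_x\cap\ker df$, that is, if and only if $\BS_\eps$ is transverse at $x$ to the manifold $V_i\cap f^{-1}(t)$ through $x$. Thus $\Omega$ is an open neighbourhood of $\partial F_0$. By compactness of $X\cap\BS_\eps$, there is $\eta>0$ such that $\partial F_t\subset\Omega$ for $|t|\le\eta$. Let $0<|t_0|\le\eta$.
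\smallskip

{\it Moving the fibre.} The set $F_t$ is admissible, with equation $g_t=|f-t|^2+r_+^2$, and
$$\nabla g_t=2(f-t)\,\gf+4r_+\,x.$$
Consider this field, for $|t|\le\eta$, on the open set $W=\Omega\cup(X\cap\{r<0\})$. At a critical point in $\Omega$ both coefficients vanish, so the point is in $F_t$. At a critical point with $r<0$, either $f=t$ or $x=0$. Hence the critical points lie in $F_t\cup\{0\}$. In particular they stay in the compact subset $X\cap\BB_\eps\cap\{|f|\le\eta\}$ of $W$. Letting $t$ go from $0$ to $t_0$ along a segment, we get from (I2) and (I1)
$$I(F_0)=I(F_{t_0})+\Ind(\nabla g_{t_0},\{0\}).$$
Near $0$ we can write $2(f-t_0)=e^u$ with $u$ continuous, and then $\nabla g_{t_0}=e^u\gf$. The fields $e^{su}\gf$, $0\le s\le1$, have no critical point other than $0$. So the last index is $Eu_{f,X}(0)$. Lemma 3.2 and (4) now give
$$Eu_X(0)=E(F_{t_0})+Eu_{f,X}(0).\tag5$$

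{\it From $\chi_c$ to $\chi$.} The set $\partial F_{t_0}\subset\Omega$ is admissible, with equation $|f-t_0|^2+r^2$. The gradient of this equation is the member $s=0$ of the family
$$2(f-t_0)\,\gf+(4r+s\sqrt{-1})\,x,\qquad0\le s\le1.$$
In $\Omega$, these fields have their critical points in $\partial F_{t_0}$ for $s=0$, and have none for $s>0$. Therefore $E(\partial F_{t_0})=I(\partial F_{t_0})=0$.

Each $V_i\cap F_{t_0}$ is a manifold with boundary $V_i\cap\partial F_{t_0}$, so it has the homotopy type of its interior. The interior is a complex manifold, for which $\chi=\chi_c$ by Poincar\'e duality. Hence, by (2),
$$E(F_{t_0})=E(F_{t_0}\setminus\partial F_{t_0})=\sum_i\chi(V_i\cap F_{t_0})\cdot Eu_X(V_i).$$
Substituting this in (5) proves the theorem. \qed
\medskip

\noindent{\bf REMARK 3.3.} The formula of \cite{BLS} has not been used, and it follows at once. Let $d>0$, and let $f$ be a linear form which does not vanish identically on any limit at $0$ of spaces $T_x$, $x\ne0$. Then $f$ has an isolated singularity, and the section of $\widetilde T$ defined by $\gf$ has no zero near $\nu^{-1}(0)$. So $Eu_{f,X}(0)=0$.

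\head 4. PROOF OF LEMMA 3.2 \endhead

We first show, in Lemmas 4.1 and 4.2, that $I$ behaves like $E$ when a set is cut by a real hyperplane. Let $K=Z(g)$ be admissible, and let $\ell:\BC^N\to\BR$ be a real affine function. Denote by $K_{\le c}$, $K_{\ge c}$ and $K_{=c}$ the parts of $K$ where $\ell\le c$, $\ell\ge c$ and $\ell=c$. They are admissible, with respective equations
$$g+(\ell-c)_+^2,\qquad g+(c-\ell)_+^2,\qquad g+(\ell-c)^2.$$

Let $W$ be the neighbourhood of $K_{\le0}$ which Lemma 2.1 gives for $g$ and $h=\ell_+^2$. Since $K$ is compact, $K_{\le\delta}\subset W$ for all small $\delta>0$. For a continuous function $\beta:\BR\to[0,\infty)$ which vanishes on $(-\infty,0]$, put
$$v_\beta=\nabla g+\beta(\ell)\,\nabla\ell.$$
At each point $v_\beta=\nabla g+b\nabla h$, where $b=\beta(\ell)/(2\ell)$ if $\ell>0$, and $b=0$ otherwise. Lemma 2.1 therefore shows that
$$\text{the critical points of $v_\beta$ in $W$ lie in }K\cap\{\beta(\ell)=0\}.\tag6$$

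\proclaim{LEMMA 4.1} For all small $\delta>0$, one has $I(K_{\le\delta})=I(K_{\le0})$.
\endproclaim

\noindent{\bf Proof.} Suppose that $K_{\le\delta}\subset W$. For $0\le s\le\delta$, the gradient of $g+(\ell-s)_+^2$ is $v_\beta$ with $\beta(u)=2(u-s)_+$. By (6), its critical points in $W$ lie in $K_{\le s}\subset K_{\le\delta}$. Apply (I2) and (I1). \qed

\proclaim{LEMMA 4.2} One has $I(K)+I(K_{=0})=I(K_{\le0})+I(K_{\ge0})$.
\endproclaim

\noindent{\bf Proof.} Suppose that $K_{\le\delta}\subset W$, and take the tent function $\beta(u)=2\big(\min(u,\delta-u)\big)_+$, which is positive exactly on $(0,\delta)$. Let $W_0$ be an open neighbourhood of $K$ in which $\nabla g$ has no critical point outside $K$. Consider the fields $v_{s\beta}$, $0\le s\le1$, on the neighbourhood $W\cup(W_0\cap\{\ell>\delta\})$ of $K$. On $W$ we have (6), and where $\ell>\delta$ they all equal $\nabla g$. So their critical points lie in $K$, and for $s=1$ they lie in the two disjoint compact sets $K_{\le0}$ and $K_{\ge\delta}$. Where $\ell<\delta/2$, the field $v_\beta$ is the gradient of $g+\ell_+^2$. Thus (I2) and (I1) give, for all small $\delta>0$,
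$$I(K)=I(K_{\le0})+\Ind(v_\beta,K_{\ge\delta}).\tag7$$

Now apply (7) to the set $K_{\ge0}$ with its equation $g+(-\ell)_+^2$, taking $\delta$ small enough for both sets. This equation coincides with $g$ where $\ell>0$, so the last term does not change:
$$I(K_{\ge0})=I(K_{=0})+\Ind(v_\beta,K_{\ge\delta}).$$
Subtracting this from (7) proves the lemma. \qed
\bigskip

\noindent{\bf Proof of Lemma 3.2.} Put $\Delta=I-E$. We prove that $\Delta(K)=0$ by induction on the dimension of the real affine span of $K$. If $K$ is empty or a point, this holds by 2.2.

Otherwise choose a real linear form $\ell$ which is not constant on $K$, and for $c\in\BR$ put
$$p(c)=\Delta(K_{\le c}),\qquad q(c)=\Delta(K_{\ge c}).$$
Each slice $K_{=c}$ has a smaller affine span than $K$, so $\Delta(K_{=c})=0$. Lemma 4.2, applied to $\ell-c$, and (2) then give
$$p(c)+q(c)=\Delta(K)\qquad\text{for all }c.$$
Fix $c$. Lemma 4.1 and (3), applied to $\ell-c$ and to $c-\ell$, give
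$$p(c+\delta)=p(c),\qquad q(c-\delta)=q(c)\qquad\text{for all small }\delta>0.$$
As $p+q$ is constant, the second equality says that $p(c-\delta)=p(c)$. So $p$ is locally constant on $\BR$, and hence constant. But $K$ is compact, so $p(c)=0$ for $c\ll0$ and $p(c)=\Delta(K)$ for $c\gg0$. Therefore $\Delta(K)=0$. \qed

\Refs
\widestnumber\key{BMPS}

\ref\key BLS \by J.-P. Brasselet, L\^e D. T. and J. Seade
\paper Euler obstruction and indices of vector fields
\jour Topology \vol 39 \yr 2000 \pages 1193--1208 \endref

\ref\key BMPS \by J.-P. Brasselet, D. Massey, A. J. Parameswaran and J. Seade
\paper Euler obstruction and defects of functions on singular varieties
\jour J. London Math. Soc. (2) \vol 70 \yr 2004 \pages 59--76
\finalinfo arXiv:math/0302238 \endref

\ref\key BS \by J.-P. Brasselet and M.-H. Schwartz
\paper Sur les classes de Chern d'un ensemble analytique complexe
\jour Ast\'erisque \vol 82--83 \yr 1981 \pages 93--147 \endref

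\ref\key BSS \by J.-P. Brasselet, J. Seade and T. Suwa
\paper A proof of the proportionality theorem
\paperinfo arXiv:math/0511601 \yr 2005 \endref

\ref\key BDK \by J.-L. Brylinski, A. Dubson and M. Kashiwara
\paper Formule de l'indice pour les modules holonomes et obstruction d'Euler locale
\jour C. R. Acad. Sci. Paris \vol 293 \yr 1981 \pages 573--576 \endref

\ref\key Dr \by L. van den Dries
\book Tame Topology and O-minimal Structures
\bookinfo London Math. Soc. Lecture Note Series 248
\publ Cambridge University Press \yr 1998 \endref

\ref\key DM \by L. van den Dries and C. Miller
\paper Geometric categories and o-minimal structures
\jour Duke Math. J. \vol 84 \yr 1996 \pages 497--540 \endref

\ref\key Du \by A. Dubson
\paper Calcul des invariants num\'eriques des singularit\'es et applications
\paperinfo preprint, SFB 40, Universit\"at Bonn \yr 1981 \endref

\ref\key Dur \by A. H. Durfee
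\paper Neighborhoods of algebraic sets
\jour Trans. Amer. Math. Soc. \vol 276 \yr 1983 \pages 517--530 \endref

\ref\key EG \by W. Ebeling and S. M. Gusein-Zade
\paper Radial index and Euler obstruction of a 1-form on a singular variety
\jour Geom. Dedicata \vol 113 \yr 2005 \pages 231--241 \endref

\ref\key Ha \by H. Hadwiger
\paper Eulers Charakteristik und kombinatorische Geometrie
\jour J. Reine Angew. Math. \vol 194 \yr 1955 \pages 101--110 \endref

\ref\key KS \by M. Kashiwara and P. Schapira
\book Sheaves on Manifolds \publ Springer-Verlag \yr 1990 \endref

\ref\key Li \by X. Liao
\paper Chern classes of vanishing cycles for maps having no blowups
\paperinfo arXiv:2611.32080 \yr 2026 \endref

\ref\key MP \by R. MacPherson
\paper Chern classes for singular algebraic varieties
\jour Ann. of Math. \vol 100 \yr 1974 \pages 423--432 \endref

\ref\key Mi \by J. Milnor
\book Singular Points of Complex Hypersurfaces
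\bookinfo Annals of Mathematics Studies 61
\publ Princeton University Press \yr 1968 \endref

\ref\key Scu1 \by J. Sch\"urmann
\paper A short proof of a formula of Brasselet, L\^e and Seade for the Euler obstruction
\paperinfo arXiv:math/0201316 \yr 2002 \endref

\ref\key Scu2 \bysame
\paper A general intersection formula for Lagrangian cycles
\jour Compositio Math. \vol 140 \yr 2004 \pages 1037--1052 \endref

\ref\key STV \by J. Seade, M. Tib\u ar and A. Verjovsky
\paper Milnor numbers and Euler obstruction
\jour Bull. Braz. Math. Soc. \vol 36 \yr 2005 \pages 275--283 \endref

\endRefs
\enddocument
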